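\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\usepackage[margin=1in]{geometry}
\parskip=\medskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Example}{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks[1]

\title{Regularization by free L{\'e}vy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adding a L{\'e}vy process to a differential equation with a H{\"o}lder drift can make it well posed. We study which free L{\'e}vy processes have this effect. We give one condition on the free canonical measure under which every bounded $\alpha$-H{\"o}lder drift has a pathwise unique strong solution, and another under which some such drift has no strong solution. For the symmetric free stable process of index $p$, well-posedness holds if and only if $p \leq 1$ and $\alpha > 1 - p$. In particular, the free Cauchy process regularizes every H{\"o}lder class. A process with finite variance, or with a gap in the support of its L{\'e}vy measure, regularizes none of them.
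\end{abstract}

\maketitle

\section{Introduction}

An ordinary differential equation with a H{\"o}lder continuous right-hand side may have many solutions. The perturbed equation
\begin{equation}
\label{Eq:SDE}
X_t = X_0 + \int_0^t b(s, X_s) \,ds + Z_t
\end{equation}
often has only one, and this solution is strong, that is, a function of $X_0$ and $Z$. If $Z$ is a Brownian motion, this holds for every bounded measurable $b$ \cite{Zvonkin,Veretennikov}. For a symmetric stable process of index $p$ on the line, it holds for every bounded continuous $b$ if $p \geq 1$, and can fail for an $\alpha$-H{\"o}lder $b$ if $\alpha + p < 1$ \cite{TTW}; see \cite{Priola} for higher dimensions. These results rest on the smoothing properties of the generator of $Z$, which improve as $p$ increases.

In free probability, $X_t$ is a self-adjoint operator, $b$ acts by functional calculus, and $Z$ has stationary, freely independent increments. Biane \cite{Biane} proved that such a process $Z$ is Markov, and Anshelevich \cite{Ans} found its generators when the variance is finite. They are singular integral operators which depend on the current distribution of the process. So their smoothing effect depends on the solution itself, and it is not clear whether any free noise can replace the Lipschitz condition.

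For the free Brownian motion, equation~\eqref{Eq:SDE} was solved by Biane and Speicher \cite{BS} when $b$ is locally operator Lipschitz. Extensions, also under Lipschitz-type assumptions, appear in \cite{Kargin,WeiYin} and, for free L{\'e}vy noise, in \cite{Gao}. The recent paper \cite{JKN} allows locally Lipschitz scalar coefficients. Dabrowski \cite{Dab} studied stationary solutions whose drift is a conjugate variable.

In this paper we consider H{\"o}lder drifts and arbitrary free L{\'e}vy noise. For $0 < \alpha < 1$, we say that $Z$ \emph{regularizes $C^\alpha$} if \eqref{Eq:SDE} has a pathwise unique strong solution for every initial condition and every bounded drift which is $\alpha$-H{\"o}lder in space. The relevant quantity is the Poisson integral
\begin{equation}
\label{Eq:a}
a(u) = \int_{\mf{R}} \frac{\Im u}{\abs{u - s}^2} \,d\rho(s), \qquad u \in \mf{C}^+,
\end{equation}
of the free canonical measure $\rho$ of $Z$. Theorem~\ref{Thm:Positive} states that $Z$ regularizes $C^\alpha$ under the following condition.
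\begin{itemize}
\item[(R)] For some $\gamma \in (0, \alpha)$ there are arbitrarily small $\eps > 0$ such that
\[
a(u) \geq \min(\eps, \Im u)^\gamma \quad \text{whenever } \abs{u} \leq \exp(\eps^{\gamma - 1}).
\]
\end{itemize}
Theorem~\ref{Thm:Negative} states that some $\alpha$-H{\"o}lder drift has no strong solution under the following condition.
\begin{itemize}
\item[(N)] For some $\gamma \in (\alpha, 1)$ and $\theta \in (0, 1 - \gamma]$, and for every small $\eps > 0$, there is a $u$ with
\[
a(u) \leq \eps^\gamma, \qquad \Im u \geq \eps^{1 - \theta}, \qquad \abs{u} \leq \exp(\eps^{-\theta}).
\]
\end{itemize}
These conditions are not complementary for every $\rho$, but they determine the critical exponent in the natural examples. For symmetric free stable processes we also settle the critical case (Theorem~\ref{Thm:Stable}):
\[
\text{the process of index $p$ regularizes $C^\alpha$} \iff p \leq 1 \text{ and } \alpha > 1 - p.
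\]
So the effect of the noise is not monotone in $p$. It is strongest for the Cauchy process, and disappears as soon as $p > 1$. Also unlike the classical case, the large jumps matter. No H{\"o}lder class is regularized if the L{\'e}vy measure has a finite moment of order greater than one at infinity, or if its support omits an interval.

The proofs follow the joint spectral measure of two solutions driven by the same noise. The action of the noise on this measure is a bi-free convolution \cite{Voi,BBGS}, and we compute it by Haagerup's method \cite{Haagerup}. The drift can amplify the difference between the solutions, because a step function has infinite $H^{1/2}$ norm. The function $a$ decides whether this can happen on arbitrarily small scales. Following two resolvents along characteristics is a technique from random matrix theory, see for example \cite{CEHK}. Instabilities which accumulate at the initial time were used for classical equations in \cite{HCR}; see also \cite{LuoZhao}.

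Section~\ref{Section:Preliminaries} contains definitions and general constructions, and Section~\ref{Section:Generators} the generators of one solution and of a pair of solutions. In Section~\ref{Section:Strong} we prove well-posedness, and in Section~\ref{Section:No-strong} we construct the equations without strong solutions. The last section treats stable processes and other examples.

\section{Preliminaries}
\label{Section:Preliminaries}

\subsection{Background}

Let $(\mc{M}, \tau)$ be a von Neumann algebra with a faithful normal tracial state, $\set{\mc{M}_t}$ a filtration, and $\mf{E}_t$ the conditional expectation onto $\mc{M}_t$. Random variables are self-adjoint operators affiliated to $\mc{M}$. For $z = \xi + i \eta$, denote
\[
r_z(x) = \frac{1}{z - x}, \qquad P_z(x) = \frac{\eta}{\abs{z - x}^2} = - \Im r_z(x), \qquad \partial f(x,y) = \frac{f(x) - f(y)}{x - y},
\]
and let $G_X(z) = \tau[r_z(X)]$ be the Cauchy transform of $X$.

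A \emph{free L{\'e}vy process} is an adapted process with $Z_0 = 0$, such that $Z_t - Z_s$ is free from $\mc{M}_s$ and has $R$-transform $(t - s) R$. By \cite{BV},
\[
R(w) = R_0 + \int_{\mf{R}} \frac{w + s}{1 - s w} \, \frac{d\rho(s)}{1 + s^2}, \qquad w \in \mf{C} \setminus \mf{R},
\]
with $R_0$ real. The canonical measure $\rho$ is $s^2$ times the L{\'e}vy measure, plus an atom at zero for the semicircular part. We assume that $\rho \neq 0$. The function \eqref{Eq:a} is $a(u) = - \Im R(1/u)$. By the Schwarz--Pick lemma, for $w = 1/u$,
\begin{equation}
\label{Eq:Pick}
\abs{w' - w} \leq \abs{\Im w}/10 \quad \text{implies} \quad \abs{R(w') - R(w)} \leq a(u)/5.
\end{equation}
We also recall that for $z \in \mf{C}^+$ and any analytic $N : \mf{C}^+ \rightarrow \mf{C}^-$,
\begin{equation}
\label{Eq:Harnack}
\max \left( \frac{P_z(x)}{P_i(x)}, \frac{P_i(x)}{P_z(x)}, \frac{\abs{N(z)}}{\abs{N(i)}} \right) \leq C \frac{1 + \abs{z}^2}{\eta}.
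\end{equation}

We will use the subordination theorem, Theorem~3.1 of \cite{Biane}, in the following form.

\begin{Thm*}
Let $X$ be affiliated to a subalgebra $\mc{B}$, and let $\zeta$ be free from $\mc{B}$, with $R$-transform $h R$. For $z \in \mf{C}^+$, the equation $F + h R(G_X(F)) = z$ has a unique solution $F = F(z) \in \mf{C}^+$. For bounded Borel $f$,
\[
\mf{E}[f(X + \zeta) \mid \mc{B}] = (\mc{K} f)(X),
\]
where $\mc{K}$ is the Markov kernel determined by $\mc{K} r_z = r_{F(z)}$. Moreover, if $G = G_{X + \zeta}(z)$, then $\omega = 1/G + h R(G)$ lies in $\mf{C}^+$, and $G_\zeta(\omega) = G$.
\end{Thm*}

All such formulas extend to $z \in \mf{C}^-$ by conjugation.

\subsection{Solutions}

\begin{Defn}
A \emph{drift} is a bounded continuous function $b : [0, \infty) \times \mf{R} \rightarrow \mf{R}$. It is \emph{$\alpha$-H{\"o}lder} if $\abs{b(t,x) - b(t,y)} \leq C \abs{x - y}^\alpha$ for all $t, x, y$. A \emph{solution} is an adapted process which satisfies \eqref{Eq:SDE}, on some filtered space carrying $Z$. Denote
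\[
\mc{N}_t = W^\ast(X_0, Z_s : s \leq t), \qquad \mc{F}_t = W^\ast(Z_s - Z_t : s \geq t), \qquad \mc{N} = \mc{N}_t \ast \mc{F}_t.
\]
The solution is \emph{strong} if each $X_t$ is affiliated to $\mc{N}_t$. \emph{Pathwise uniqueness} means that two solutions with the same filtration, $X_0$ and $Z$ coincide.
\end{Defn}

We write $\mu_t$ for the distribution of $X_t$, $G_t$ for its Cauchy transform, and $g_t(z) = \mu_t[P_z] = - \Im G_t(z)$. On a tight family of variables, the functional calculus of a bounded continuous function is uniformly continuous from convergence in measure to $L^2$. This follows from the resolvent identity and the Stone--Weierstrass theorem. In particular, the integrand in \eqref{Eq:SDE} is continuous in $L^2$. If $\zeta = Z_{t+h} - Z_t$, then locally uniformly in $t$,
\begin{equation}
\label{Eq:Step}
\norm{X_{t+h} - (X_t + \zeta) - h \, b(t, X_t + \zeta)}_2 = o(h).
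\end{equation}

\begin{Prop}
\label{Prop:Existence}
A solution exists for every drift and every initial distribution.
\end{Prop}

\begin{proof}
Take $X_0$ free from $Z$, and define recursively
\[
X^n_t = X_0 + Z_t + D^n_t, \qquad D^n_t = \int_0^t b(s, X^n_{\lfloor n s \rfloor / n}) \,ds \in \mc{N}_t.
\]
The $D^n$ are uniformly Lipschitz in norm. In an ultrapower $\mc{N}^{\mc{U}}$, $Z$ is a free L{\'e}vy process for the filtration $\set{\mc{N}_t^{\mc{U}}}$. Put $D_t = (D^n_t)_n$ and $X_t = X_0 + Z_t + D_t$. The Neumann series gives $f(X_t) = (f(X^n_t))_n$ for $f = r_z$ with $\abs{\eta}$ large, and so for all bounded continuous $f$. The functions $s \mapsto b(s, X^n_s)$ are equicontinuous in $L^2$. Comparing Riemann sums, we get $D_t = \int_0^t b(s, X_s) \,ds$.
\end{proof}

\subsection{Symmetric pairs}

\begin{Defn}
Two solutions $X, Y$ with the same filtration, drift and noise form a \emph{symmetric pair} if $H_t = X_t - Y_t$ is bounded, and some trace-preserving automorphism exchanges $X_t$ and $Y_t$ for all $t$.
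\end{Defn}

The next lemma is the free version of the Yamada--Watanabe construction; compare with \cite{Dab}.

\begin{Lemma}
\label{Lemma:Double}
Every solution $X$ is part of a symmetric pair with $Y_0 = X_0$, such that $X = Y$ only if $X$ is strong.
\end{Lemma}

\begin{proof}
Let $\mc{Q}_t = W^\ast(X_s : s \leq t) \supset \mc{N}_t$ and $\mc{Q} = \bigvee_t \mc{Q}_t$. Let $X, Y$ be the two copies of the solution in $\mc{Q} \ast_{\mc{N}} \mc{Q}$, with the filtration which they generate. The standard identification
\[
(\mc{Q}_t \ast \mc{F}_t) \ast_{\mc{N}_t \ast \mc{F}_t} (\mc{Q}_t \ast \mc{F}_t) = (\mc{Q}_t \ast_{\mc{N}_t} \mc{Q}_t) \ast \mc{F}_t
\]
shows that $Z$ is a free L{\'e}vy process for this filtration. The flip exchanges $X$ and $Y$. If $X_t = Y_t$, then $X_t$ is affiliated to $\mc{Q}_t \cap \mc{N} = \mc{N}_t$.
\end{proof}

In particular, pathwise uniqueness fails for any equation which has no strong solution. To rule out strong solutions, we will use the fact that they are stable.

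\begin{Lemma}
\label{Lemma:Perturb}
Let $X$ be a strong solution and $s \geq 0$. Let $v$ be a self-adjoint unitary in the factor $\mc{N}_s \ast L(\mf{F}_2)$ such that $X_s - v X_s v$ is bounded. Then on $[s, \infty)$ there is a symmetric pair $(X, Y)$ with $Y_s = v X_s v$. For fixed $t > 0$, we have $\norm{r_i(X_t) - r_i(Y_t)}_2 \rightarrow 0$ in each of the following cases.
\begin{itemize}
\item[(a)] $s = 0$ and $\norm{v - 1}_2 \rightarrow 0$.
\item[(b)] $X_0 = 0$ and $s \rightarrow 0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\sigma$ be the involution $\mathrm{Ad}\, v \ast \mathrm{id}$ of $(\mc{N}_s \ast L(\mf{F}_2)) \ast \mc{F}_s$, and put $Y_t = \sigma(X_t)$. This is a solution because $\sigma$ fixes $\mc{F}_s$. In both cases $\sigma \rightarrow \mathrm{id}$ pointwise on $L^2(\mc{N})$. In case (b), this is because $\bigcup_{s > 0} \mc{F}_s$ generates $\mc{N}$.
\end{proof}

\section{Generators}
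\label{Section:Generators}

For a solution $X$, define the operator $A_t$ on resolvents by
\[
(A_t r_z)(x) = \bigl( b(t,x) + R(G_t(z)) \bigr) r_z(x)^2.
\]
If $b = 0$, $X_0 = 0$ and the variance is finite, this is the generator computed in \cite{Ans}.

Now let $(X, Y)$ be a symmetric pair. Left multiplication by $X_t$ and right multiplication by $Y_t$ commute on $L^2(\mc{M})$. Let $\lambda_t$ be their joint distribution with respect to the vector $1$. It is a symmetric probability measure on $\mf{R}^2$ with marginals $\mu_t$, and the vector $H_t$ corresponds to the function $x - y$. So the finite measure $\kappa_t = (x - y)^2 \lambda_t$ satisfies
\[
\kappa_t[f_1 \otimes f_2] = \tau[f_1(X_t) H_t f_2(Y_t) H_t], \qquad \kappa_t \bigl[ \abs{\partial f}^2 \bigr] = \norm{f(X_t) - f(Y_t)}_2^2.
\]
We measure the distance between the solutions near $\xi$, on the scale $\eta$, by
\[
E_t(z) = \kappa_t[P_z \otimes P_z] = \eta^2 \norm{r_z(X_t) - r_z(Y_t)}_2^2.
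\]
This quantity is invariant under affine changes of variable. The two expressions for it give
\begin{equation}
\label{Eq:Trivial}
E_t(z) \leq \min \bigl( 4 \eta, \norm{H_t}^2 / \eta \bigr) \, g_t(z) \leq 2 \norm{H_t} g_t(z).
\end{equation}

\begin{Prop}
\label{Prop:Generator}
For any solution and $s \leq t$,
\begin{equation}
\label{Eq:Dynkin}
\partial_t \mf{E}_s[r_z(X_t)] = \mf{E}_s[(A_t r_z)(X_t)].
\end{equation}
For a symmetric pair, denote $B_t = A_t \otimes 1 + 1 \otimes A_t + 2 \partial b$, where the last term acts by multiplication. Then
\begin{equation}
\label{Eq:Two-point}
\partial_t \kappa_t[r_z \otimes r_w] = \kappa_t[B_t (r_z \otimes r_w)] + \Xi_t(z,w)^2 \, \partial R(G_t(z), G_t(w)),
\end{equation}
where $\Xi_t(z,w) = \frac{1}{2} (w - z) \, \kappa_t[r_z r_w \otimes r_z r_w]$. In particular,
\begin{equation}
\label{Eq:E}
\partial_t E_t(z) = \kappa_t[B_t (P_z \otimes P_z)] - \frac{a(1/G_t(z))}{2 \eta^2 g_t(z)} E_t(z)^2.
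\end{equation}
\end{Prop}

\begin{proof}
The right-hand sides are continuous in $t$, so it suffices to compute right derivatives. We omit the index $t$, and put $\zeta = Z_{t+h} - Z_t$. By \eqref{Eq:Step}, in $L^2$,
\begin{equation}
\label{Eq:Drift}
\begin{split}
r_z(X_{t+h}) & = r_z(X + \zeta) + h \, (b r_z^2)(X) + o(h), \\
H_{t+h} & = H + h \, (b(X) - b(Y)) + o(h).
\end{split}
\end{equation}
Since $F(z) = z - h R(G_X(z)) + o(h)$, equation~\eqref{Eq:Dynkin} follows by subordination.

In the notation of the subordination theorem, the elements $X^\circ = r_F(X)/G - 1$ and $\zeta^\circ = r_\omega(\zeta)/G - 1$ are bounded, centered, and free. Since $F + \omega = z + 1/G$,
\[
z - X - \zeta = G^{-1} (1 + \zeta^\circ)^{-1} (1 - \zeta^\circ X^\circ) (1 + X^\circ)^{-1}.
\]
By freeness $\norm{(\zeta^\circ X^\circ)^n}_2 = \norm{\zeta^\circ}_2^n \norm{X^\circ}_2^n$, and $\norm{\zeta^\circ}_2 \rightarrow 0$ with $h$. So for small $h$, the middle factor is inverted by a geometric series in $L^2$, and
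\[
r_z(X + \zeta) = r + G^{-1} r W r, \qquad r = r_{F(z)}(X), \qquad W = \sum_{n \geq 0} (\zeta^\circ X^\circ)^n \zeta^\circ.
\]
We use primes for the corresponding objects built from $Y$ and $w$. The words in $W$ and $W'$ are alternating, and begin and end with a centered function of $\zeta$. Therefore they are orthogonal to $\mc{M}_t$, and $\tau[W c W' d] = \tau[c] \tau[d] \tau[W W']$ for $c, d \in \mc{M}_t$. Hence
\[
\tau[r_z(X + \zeta) H r_w(Y + \zeta) H] = \tau[r H r' H] + \frac{\tau[W W']}{G G'} \, \tau[r H r'] \, \tau[r' H r].
\]
Here $\tau[W W'] = q / (1 - q \tau[X^\circ (X^\circ)'])$, where $q = \tau[\zeta^\circ (\zeta^\circ)']$. By the resolvent identity,
\[
1 + q = \frac{G - G'}{(\omega' - \omega) G G'} = \frac{1}{1 - h G G' \, \partial R(G, G')}.
\]
So $\tau[W W'] / (G G') = h \, \partial R(G, G') + o(h)$. As $h \rightarrow 0$, both $\tau[r H r']$ and $\tau[r' H r]$ converge to $\int (x - y) r_z(x) r_w(y) \,d\lambda$. Symmetrizing the integrand in $x$ and $y$ shows that this integral equals $\Xi(z,w)$. Together with \eqref{Eq:Drift}, this gives \eqref{Eq:Two-point}. Finally, \eqref{Eq:E} follows from $P_z = (r_{\bar{z}} - r_z)/(2i)$, $\Xi(z,z) = 0$, and $\Xi(z, \bar{z}) = - i E(z) / \eta$.
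\end{proof}

\section{Strong solutions}
\label{Section:Strong}

In this section we assume condition (R), and $b$ is an $\alpha$-H{\"o}lder drift. We work on a fixed interval $[0, T]$. Constants may depend on $\alpha$, $\gamma$, $b$ and $T$.

\subsection{Characteristics}

A \emph{characteristic} is a solution $z_t = \xi_t + i \eta_t$ in $\mf{C}^+$ of
\[
\dot{z}_t = R(G_t(z_t)) + b(t, \xi_t).
\]
Characteristics exist locally by Peano's theorem, and we will not need their uniqueness. Backward in time, $\eta_t$ increases with speed $a(1/G_t(z_t))$. By tightness, the set where both $\eta$ and $g_t$ are bounded away from zero is compact. So a characteristic can be continued backward for as long as $g_t(z_t)$ stays bounded away from zero.

Along a characteristic, $(\frac{d}{dt} + A_t) r_{z_t} = (b(t, \cdot) - b(t, \xi_t)) \, r_{z_t}'$. Since $\abs{P_z'(x)} \leq 2 P_z(x) / \abs{z - x}$, this and \eqref{Eq:Dynkin} give
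\begin{equation}
\label{Eq:Along}
\abs{\Bigl( \frac{d}{dt} + A_t \Bigr) P_{z_t}} \leq C \eta_t^{\alpha - 1} P_{z_t}, \qquad \abs{\frac{d}{dt} \log g_t(z_t)} \leq C \eta_t^{\alpha - 1}.
\end{equation}
Let $\eps$ be as in (R), and put $N = \eps^{\gamma - 1}$ and $\Lambda = \eps^{\alpha - 1} = o(N)$. Note that $\Im (1/G_t(z)) \geq \eta$. So if $g_t(z_t) \geq e^{-N}$ on an interval ending at $t_0$, then on this interval $- \dot{\eta}_t \geq \min(\eps, \eta_t)^\gamma$. Integrating,
\begin{equation}
\label{Eq:Height}
\eta_t \geq \min \bigl( \eps, c (t_0 - t)^{1/(1 - \gamma)} \bigr), \qquad \eta_t^{\alpha - 1} \leq \Lambda + C (t_0 - t)^{- \frac{1 - \alpha}{1 - \gamma}}.
\end{equation}
The last function is integrable because $\gamma < \alpha$.

\begin{Prop}
\label{Prop:Strong}
Every solution is strong.
\end{Prop}

\begin{proof}
By Lemma~\ref{Lemma:Double}, it suffices to show that $E_t(i) = 0$ for a symmetric pair with $X_0 = Y_0$. Constants in this proof do not depend on $\eps$. Put $\delta = e^{-N/4}$ and
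\[
\Gamma(t) = \sup_{z \in \mf{C}^+} \frac{E_t(z)}{g_t(z) + \delta}.
\]
This function is lower semicontinuous, and it is bounded by \eqref{Eq:Trivial}.

\textbf{Step 1.}
We estimate $\kappa_t$ near the diagonal. If $\abs{x - y} \leq d \leq \eta$, then restricting the integral below to $\abs{s - x} \leq d$ shows that
\[
P_z(x) \leq C d \int_{\mf{R}} P_z(s) P_{s + i d}(x) P_{s + i d}(y) \,ds.
\]
Also $P_z(y) \leq 1/\eta$, and $\int P_z(s) g_t(s + i d) \,ds = \pi g_t(z + i d) \leq 2 \pi g_t(z)$. Therefore
\[
\int_{\abs{x - y} \leq d} P_z \otimes P_z \,d\kappa_t \leq \frac{C d}{\eta} \int_{\mf{R}} P_z(s) E_t(s + i d) \,ds \leq \frac{C d}{\eta} \, \Gamma(t) (g_t(z) + \delta).
\]
Now use $\abs{\partial b} \leq C \abs{x - y}^{\alpha - 1}$, and sum over $d = 2^{-j} \eta$. On the remaining set $\abs{x - y} > \eta$, we have $\abs{\partial b} \leq C \eta^{\alpha - 1}$. We obtain
\begin{equation}
\label{Eq:Diagonal}
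\kappa_t \bigl[ \abs{\partial b} \, P_z \otimes P_z \bigr] \leq C \eta^{\alpha - 1} \Gamma(t) (g_t(z) + \delta).
\end{equation}

\textbf{Step 2.}
The last term in \eqref{Eq:E} can only decrease $E$. So by \eqref{Eq:Along} and \eqref{Eq:Diagonal}, along any characteristic,
\[
\frac{d}{dt} \, \frac{E_t(z_t)}{g_t(z_t) + \delta} \leq C \eta_t^{\alpha - 1} \Gamma(t).
\]
Fix $t_0 \leq T$ and $z$. If $g_{t_0}(z) < e^{-N/2}$, then by \eqref{Eq:Trivial} the ratio at $(t_0, z)$ is at most $C \delta$. Otherwise, follow a characteristic backward from this point. While $g_t(z_t) \geq e^{-N}$, the estimates \eqref{Eq:Along} and \eqref{Eq:Height} show that $\log g_t(z_t)$ changes by at most $C (1 + \Lambda)$. For small $\eps$ this is less than $N/2$. So \eqref{Eq:Height} holds down to time $0$, where $E_0 = 0$. In both cases we get
\[
\Gamma(t_0) \leq C \delta + C \int_0^{t_0} \Bigl( \Lambda + (t_0 - t)^{- \frac{1 - \alpha}{1 - \gamma}} \Bigr) \Gamma(t) \,dt.
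\]
If $M$ is a large constant multiple of $1 + \Lambda$, this integral operator has norm at most $1/2$ with respect to $\sup_t e^{- M t} \abs{\Gamma(t)}$. Hence $\Gamma(t) \leq 2 C \delta e^{M T} = e^{- N/4 + o(N)}$. Since $E_t(i) \leq 2 \Gamma(t)$, the result follows on letting $\eps \rightarrow 0$.
\end{proof}

\begin{Lemma}
\label{Lemma:Density}
For $0 < t \leq T$, the measure $\mu_t$ has a density bounded by $C t^{-1/(1 - \gamma)}$, with $C$ independent of the solution.
\end{Lemma}

\begin{proof}
Fix one $\eps$ as in (R). If $g_{t_0}(z) > 1$, follow a characteristic backward until $g_t(z_t) = 1$ or $t = 0$. By \eqref{Eq:Along} and \eqref{Eq:Height}, $g_t(z_t)$ changes by a bounded factor. If we reach $t = 0$, then $g_0(z_0) \leq 1/\eta_0 \leq C t_0^{-1/(1 - \gamma)}$.
\end{proof}

\subsection{Uniqueness}

The estimate in Proposition~\ref{Prop:Strong} used the symmetry of the pair. To compare two arbitrary solutions, we show that they have the same law. Given an algebra $\mc{A}$ and a variable $X$, a \emph{correlation of order $n$} is a number $\tau[c_1 f_1(X) \cdots c_n f_n(X)]$, with $c_j \in \mc{A}$ and bounded Borel $f_j$.

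\begin{Lemma}
\label{Lemma:Lower}
In the setting of the subordination theorem, let $\mc{A} \subset \mc{B}$ be a unital subalgebra. Then for $c_j \in \mc{A}$, the difference
\[
\tau[c_1 f_1(X + \zeta) \cdots c_n f_n(X + \zeta)] - \tau[c_1 (\mc{K} f_1)(X) \cdots c_n (\mc{K} f_n)(X)]
\]
is determined by the distributions of $X$ and $\zeta$ and the correlations of order less than $n$.
\end{Lemma}

\begin{proof}
We prove the claim with arbitrary $y_j \in W^\ast(X, \zeta)$ in place of $f_j(X + \zeta)$, and $\mf{E}[y_j \mid \mc{B}]$ in place of $(\mc{K} f_j)(X)$. By linearity and Kaplansky's theorem, we may take each $y_j$ to be a word in bounded functions of $X$ and of $\zeta$. By Theorem~14.4 of \cite{NS}, $\tau[c_1 y_1 \cdots c_n y_n]$ is a sum over non-crossing partitions of the $\zeta$-letters. Each term is a product of free cumulants of these letters, and of traces of the intervening elements of $\mc{B}$, grouped according to the Kreweras complement.

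If the $c_j$ do not all lie in one block of the complement, the term involves only correlations of lower order. They do lie in one block exactly when no block of the partition meets two different words $y_j$. In that case, we can sum over the partitions of each word separately. By the same formula for $n = 1$, this replaces $y_j$ with $\mf{E}[y_j \mid \mc{B}]$.
\end{proof}

Smoothing by the Cauchy distribution, used in the next proof, goes back to \cite{CDG}. Step~2 is a version of the comparison principle in \cite{BDLL}.

\begin{Prop}
\label{Prop:Law}
Let $X, X'$ be solutions with the same initial distribution. Then $X_t \mapsto X_t'$ extends to a trace-preserving isomorphism of the von Neumann algebras which they generate.
\end{Prop}

\begin{proof}
For $0 < \eta \leq 1$, let $C_\eta = P_{i \eta}/\pi$. Let $\mc{C}_\eta$ be the set of functions $C_\eta \ast \phi$, where $\phi : \mf{R} \rightarrow [0,1]$ is increasing. These functions are uniformly Lipschitz, and $\mc{C}_1 \subset \mc{C}_\eta$. The closed span of $\mc{C}_1$ contains $C_0(\mf{R})$.

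\textbf{Step 1.}
Let $f = C_\eta \ast \phi \in \mc{C}_\eta$. Push the measure $d\phi$ forward by the map $y \mapsto y - h b(t,y)$, keeping $\phi(-\infty)$ fixed. This defines $\tilde{f} \in \mc{C}_\eta$, and
\[
\bigl| f(x + h b(t,x)) - \tilde{f}(x) \bigr| \leq C h \int C_\eta(x - y) \abs{x - y}^\alpha \,d\phi(y) + O(h^2).
\]
By subordination, the density bound of Lemma~\ref{Lemma:Density} also holds for $X_t + \zeta$. So by \eqref{Eq:Step}, for fixed $\eta$ and uniformly in $f$ and $t$,
\begin{equation}
\label{Eq:Split}
\bigl\| f(X_{t+h}) - \tilde{f}(X_t + \zeta) \bigr\|_1 \leq C h \eta^\alpha \min \bigl( \eta^{-1}, t^{-1/(1 - \gamma)} \bigr) + o(h).
\end{equation}
The same holds for $X'$. Over a partition of $[0,T]$ with step $h \rightarrow 0$, these errors add up to at most $C \eta^{\alpha - \gamma}$.

\textbf{Step 2.}
The number $\sup_{f \in \mc{C}_\eta} \abs{\mu_t[f] - \mu_t'[f]}$ is the Kolmogorov distance between $C_\eta \ast \mu_t$ and $C_\eta \ast \mu_t'$. Convolution with $C_\eta$ is also a free convolution, and free convolution does not increase the Kolmogorov distance \cite{BV}. So adding $\zeta$ does not increase this number. By \eqref{Eq:Split}, it is at most $C \eta^{\alpha - \gamma}$. Letting $\eta \rightarrow 0$, we get $\mu_t = \mu_t'$. In particular, the kernels $\mc{K}$ are the same for the two solutions.

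\textbf{Step 3.}
We claim that $\mc{K}$ preserves $\mc{C}_\eta$. The identity
\[
\mc{K} f(x') - \mc{K} f(x) = (x' - x) \iint \partial f(y, y') \,\mc{K}(x, dy) \,\mc{K}(x', dy')
\]
holds for $f = r_z$, and so for Poisson integrals of bounded functions. Thus $\mc{K}$ takes increasing Poisson integrals, and their pointwise limits, to increasing functions. The same applies to the kernel $\mc{K}^\eta$ associated with $F(z + i \eta) - i \eta$. Checking on resolvents, $\mc{K}(C_\eta \ast \phi) = C_\eta \ast \mc{K}^\eta \phi$. The claim follows.

\textbf{Step 4.}
Suppose that a tracial algebra $\mc{A}$ is embedded in both $\mc{M}_s$ and $\mc{M}_s'$, in such a way that $X_s$ and $X_s'$ are the same variable affiliated to $\mc{A}$. For $t \geq s$ and fixed $c_j \in \mc{A}$, let $\Delta_t(f_1, \ldots, f_n)$ be the difference between the correlations of $X_t$ and of $X_t'$. Then $\Delta_s = 0$. Assume, by induction, that the differences of lower order vanish for all $t \geq s$. By Lemma~\ref{Lemma:Lower}, for $f_j \in \mc{C}_\eta$,
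\[
\Delta_{t+h}(f_1, \ldots, f_n) = \Delta_t(\mc{K} \tilde{f}_1, \ldots, \mc{K} \tilde{f}_n),
\]
up to a fixed multiple of the error in \eqref{Eq:Split}. By Step~3 we can iterate this, so $\abs{\Delta_t} \leq C \eta^{\alpha - \gamma}$ on $\mc{C}_\eta^n$. Hence $\Delta_t$ vanishes on $\mc{C}_1^n$, and so identically. Thus the identification extends to the algebra generated by $\mc{A}$ and $X_t$. Starting with $s = 0$ and $\mc{A} = W^\ast(X_0)$, we can add any finite set of times in increasing order.
\end{proof}

\begin{Thm}
\label{Thm:Positive}
Under condition \textup{(R)}, $Z$ regularizes $C^\alpha$.
\end{Thm}

\begin{proof}
By Propositions~\ref{Prop:Existence} and \ref{Prop:Strong}, a solution exists, and every solution generates $\mc{N}$. For two solutions with the same $X_0$ and $Z$, the isomorphism in Proposition~\ref{Prop:Law} fixes $X_0$, and by \eqref{Eq:SDE} it also fixes $Z$. So it is the identity.
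\end{proof}

\section{Equations without strong solutions}
\label{Section:No-strong}

\subsection{An unstable drift}

In a region where $G_t$ is nearly constant, every free L{\'e}vy process acts approximately as a Cauchy process. This allows us to use a single drift for all of them.

\begin{Prop}
\label{Prop:Amplifier}
There are constants $T_0 \in (1,2]$ and $c_0 > 0$, and a smooth drift $\beta$, with the following properties. The drift is supported in $\abs{x} \leq 1$, has period $T_0$ in $t$, and vanishes for $t$ near $0$. Let $Z$ be any free L{\'e}vy process, let $w \in \mf{C}^-$ satisfy $R(w) = -i$, and put $m = \abs{\Im w}$. Suppose that a symmetric pair with drift $\beta$ satisfies
\[
\abs{G_0(z) - w} \leq m/20 \quad \text{for } \Im z \geq 1/2, \ \abs{z} \leq 3 + 2 n T_0.
\]
Then $E_{n T_0}(i) \geq \min(2^n E_0(i), c_0 m)$.
\end{Prop}

\begin{proof}
Let $d = 1/500$. Let $\Phi$ be an odd increasing diffeomorphism of $\mf{R}$, equal to the identity outside $[-d, d]$, with $\Phi(\delta) = d/2$. We put $\beta = 0$ for $t \in [0,1]$. On $[1, T_0]$, we take $\beta$ to be the vector field with the flow
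\[
\Phi_t = (1 - \chi(t)) \, \mathrm{id} + \chi(t) \Phi,
\]
where $\chi$ increases smoothly from $0$ to $1$ and is constant near the endpoints. We will choose $\delta$ small, and then $T_0$ close to $1$. Over one period, $\int \norm{\beta}_\infty dt \leq d$, and $\int \norm{\partial_x \beta}_\infty dt$ does not depend on $T_0$. The constants $C, C_1$ below may depend on $\Phi$, but not on $T_0$, $Z$, $w$ or $n$. We abbreviate $E_t = E_t(i)$.

\textbf{Step 1.}
We claim that for $t \leq n T_0$,
\begin{equation}
\label{Eq:Flat}
\abs{G_t - w} < m/10 \quad \text{on } \Omega_t = \set{z : \Im z \geq 1/2, \ \abs{z} \leq 3 + 2 (n T_0 - t)}.
\end{equation}
Consider the first time at which this fails. Up to that time, $\abs{R(G_t) + i} \leq 1/5$ on $\Omega_t$ by \eqref{Eq:Pick}. So backward in time, a solution of $\dot{z} = R(G_t(z))$ stays in $\Omega_t$, and rises with speed at least $4/5$. Also $\mu_t([-1,1]) \leq 2 g_t(i) \leq 3 m$. By \eqref{Eq:Dynkin},
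\[
\abs{\frac{d}{dt} G_t(z_t)} = \abs{\mu_t[\beta r_{z_t}^2]} \leq 3 m \norm{\beta(t, \cdot)}_\infty / \eta_t^2.
\]
During the $j$th most recent interval on which $\beta$ acts, $\eta_t \geq j/2$. So the total change of $G_t(z_t)$ is at most $12 m d \sum_j j^{-2} < m/20$. This proves \eqref{Eq:Flat}.

It now suffices to show that $E_{T_0} \geq \min(2 E_0, c_0 m)$ using only \eqref{Eq:Flat}, since the same argument will apply to each period.

\textbf{Step 2.}
We have $\abs{A_t P_i} \leq (2 + \norm{\beta(t, \cdot)}_\infty) P_i$. By \eqref{Eq:Trivial}, the last term in \eqref{Eq:E} is at most $3 E_t$ in absolute value. Therefore
\begin{equation}
\label{Eq:Crude}
C_1^{-1} E_0 \leq E_t \leq C_1 E_0, \qquad 0 \leq t \leq T_0.
\end{equation}

\textbf{Step 3.}
We show that the noise spreads out the measure $\kappa$. Let $z = \xi + i \eps$, with $\abs{\xi} \leq 1$ and $0 < \eps \leq 1$. The map $F \mapsto z - R(G_0(F))$ preserves the closed disk of radius $1/5$ around $z + i$. So this disk contains the subordination point $F(z)$ for the time interval $[0,1]$. It follows that $P_{F(z)} \geq c P_i$, with an absolute constant $c$.

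Along the segment $z_t = F(z) + t R(G_0(F(z)))$, the value $G_t(z_t)$ is constant, and lies within $m/10$ of $w$. Integrate \eqref{Eq:Two-point} along two such segments and their conjugates. The terms containing $A_t$ cancel. In the remaining term, $\abs{\partial R} \leq C/m$ by the Schwarz--Pick lemma, and $\abs{\Xi_t} \leq C_\eps E_t$. Thus for $z' = \xi' + i \eps$ with $\abs{\xi'} \leq 1$,
\begin{equation}
\label{Eq:Spread}
\kappa_1[P_z \otimes P_{z'}] \geq c^2 E_0 - C_\eps E_0^2 / m.
\end{equation}

Let $f = r_i \circ \Phi$ and $\psi = \abs{\partial f}^2$. For $x \in [\delta, d]$ and $y \in [-d, -\delta]$, we have $\abs{f(x) - f(y)} \geq d/2$. So
\[
\iint_{[-d,d]^2} \psi \,dx \,dy \geq \frac{d^2}{4} \int_\delta^d \int_\delta^d \frac{dx \,dy}{(x + y)^2} \geq \frac{d^2}{4} \log \frac{d}{4 \delta}.
\]
We can therefore fix $\delta$, $\Phi$, and a continuous function $0 \leq \psi_0 \leq \psi/2$ supported in $[-1,1]^2$, so that $c^2 \iint \psi_0 \geq 10 \pi^2$. Put
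\[
\psi_\eps = \pi^{-2} \iint \psi_0(\xi, \xi') \, P_{\xi + i \eps} \otimes P_{\xi' + i \eps} \,d\xi \,d\xi'.
\]
As $\eps \rightarrow 0$, $(\psi_\eps - \psi_0)/(P_i \otimes P_i) \rightarrow 0$ uniformly on $\mf{R}^2$, while $\psi / (P_i \otimes P_i)$ is bounded away from zero. So we can fix $\eps$ with $\psi_\eps \leq \psi$. Then \eqref{Eq:Spread} gives
\begin{equation}
\label{Eq:Gain}
\norm{f(X_1) - f(Y_1)}_2^2 = \kappa_1[\psi] \geq 10 E_0 - C E_0^2 / m.
\end{equation}

\textbf{Step 4.}
We show that the noise has little effect during $[1, T_0]$. Let $f_t = f \circ \Phi_t^{-1}$. Then $f_1 = f$, $f_{T_0} = r_i$, and $(\partial_t + \beta \partial_x) f_t = 0$. The functions $f_t - r_i$ form a bounded set in $C_c^\infty(\mf{R})$, which does not depend on $T_0$. By the Helffer--Sj{\"o}strand formula,
\[
f_t = r_i + \int_{\mf{C}} f_t^\sharp(z) \, r_z \,d\xi \,d\eta,
\]
where $f_t^\sharp$ depends linearly on $f_t - r_i$, is supported in a fixed bounded set, and is at most $C \abs{\eta}^4$ in absolute value. So by \eqref{Eq:Dynkin},
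\[
\mf{E}_1[r_i(X_{T_0})] = f(X_1) + \int_1^{T_0} \mf{E}_1[v_t(X_t)] \,dt,
\]
where
\[
v_t = R(G_t(i)) r_i^2 + \int_{\mf{C}} f_t^\sharp(z) R(G_t(z)) r_z^2 \,d\xi \,d\eta.
\]
The same formula holds for $Y$. On the support of $f_t^\sharp$, we have $\abs{R(G_t(z))} \leq C / \abs{\eta}$ by \eqref{Eq:Harnack}, and $\abs{r_z(x)^2 - r_z(y)^2} \leq C \abs{\eta}^{-3} \abs{r_i(x) - r_i(y)}$. Hence $\norm{v_t(X_t) - v_t(Y_t)}_2 \leq C E_t^{1/2}$. Since $\mf{E}_1$ is a contraction,
\[
E_{T_0}^{1/2} \geq \norm{f(X_1) - f(Y_1)}_2 - C (T_0 - 1) E_0^{1/2}.
\]
Fix $T_0$ with $C (T_0 - 1) \leq 1$. If $E_0 \leq m/C$, with $C$ as in \eqref{Eq:Gain}, we get $E_{T_0} \geq 4 E_0$. Otherwise, $E_{T_0} \geq m / (C C_1)$ by \eqref{Eq:Crude}.
\end{proof}

\subsection{Cascades}

We now apply rescaled copies of $\beta$ one after another, on time intervals which accumulate at zero. Let $u \in \mf{C}^+$, $w = 1/u$, and $\ell > 0$. Let $c(t)$ be a point moving with velocity $\Re R(w)$. Replace $X_t$ with $(X_t - c(t))/\ell$, and measure time in units of $\ell / a(u)$. The new noise has $R$-transform $(R(\,\cdot\,/\ell) - \Re R(w)) / a(u)$, which equals $-i$ at the point $\ell w$. So Proposition~\ref{Prop:Amplifier} applies, with $m = \ell \abs{\Im w}$, to the drift
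\begin{equation}
\label{Eq:Rescaled}
a(u) \, \beta \left( \frac{a(u) (t - t_0)}{\ell}, \frac{x - c(t)}{\ell} \right), \qquad t_0 \leq t \leq t_0 + \frac{n T_0 \ell}{a(u)}.
\end{equation}

\begin{Prop}
\label{Prop:Cascade}
Let $u_k \in \mf{C}^+$ and $\ell_k \in (0,1]$. Denote $a_k = a(u_k)$ and $s_k = \sum_{j \geq k} 2^j \ell_j / a_j$. Suppose that $a_k \rightarrow 0$,
\[
\abs{u_k} + \frac{1}{\Im u_k} + \frac{1}{\ell_k} \leq \exp(C 2^k), \qquad \sum_k \frac{s_k a_k}{\Im u_k} < \infty.
\]
Then there are an initial distribution and a drift for which \eqref{Eq:SDE} has no strong solution. For this drift, for each $t$ there is a $k$ such that
\[
\abs{b(t,x) - b(t,y)} \leq C' a_k \min(1, \abs{x - y}/\ell_k),
\]
where $C'$ is an absolute constant.
\end{Prop}

\begin{proof}
Let $w_k = 1/u_k$. By \eqref{Eq:Harnack}, $\abs{R(w_k)}$ and $1/\abs{\Im w_k}$ are also at most $\exp(C 2^k)$, after increasing $C$. Put
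\[
x_k = \exp(2 C 2^k), \qquad c_k(t) = x_k + t \Re R(w_k).
\]
For an integer $L$ to be chosen later, let
\[
n_k = L 2^k, \qquad t_k = \sum_{j > k} n_j T_0 \ell_j / a_j, \qquad m_k = 700 L s_k a_k / \Im u_k.
\]
We use only the indices $k \geq k_0$, where $k_0$ is large depending on $L$. In particular, $t_{k-1} \leq 1$ and $\sum m_k \leq 1$. On $[t_k, t_{k-1}]$, let $b$ be the drift \eqref{Eq:Rescaled} with parameters $u_k, \ell_k, c_k, n_k$. At all other times let $b = 0$. This function is continuous because $a_k \rightarrow 0$, and it has the stated modulus of continuity. The initial distribution is the mixture of Cauchy distributions and an atom given by
\[
G_0(z) = \sum_k \frac{m_k}{z - x_k + m_k u_k} + \frac{1 - \sum_k m_k}{z}.
\]

\textbf{Step 1.}
We verify the hypothesis of Proposition~\ref{Prop:Amplifier} at time $t_k$, for any solution. For $t \leq t_k$, let
\[
\Omega_t^k = \set{z : \Im z \geq \ell_k/2, \ \abs{z - c_k(t)} \leq 3 \ell_k + 2 a_k (t_{k-1} - t)}.
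\]
On $\Omega_0^k$, we have $\abs{z - x_k} \leq 7 L s_k a_k = m_k \Im u_k / 100$. So there the $k$th term of $G_0$ is within $\abs{\Im w_k}/99$ of $w_k$. The other terms add up to $O(1/x_k) = o(\abs{\Im w_k})$.

Now argue as in Step~1 of Proposition~\ref{Prop:Amplifier}. As long as $\abs{G_t - w_k} \leq \abs{\Im w_k}/10$ on $\Omega_t^k$, backward solutions of $\dot{z} = R(G_t(z))$ stay in these sets. Before time $t_k$, the drift is supported at distance at least $x_k$ from $\Omega_t^k$. So $G_t(z_t)$ changes by only $O(1/x_k^2)$. We conclude that $\abs{G_{t_k} - w_k} \leq \abs{\Im w_k}/20$ on $\Omega_{t_k}^k$, as required.

\textbf{Step 2.}
For a symmetric pair, put $e_k = E_{t_k}(i)$. By \eqref{Eq:Harnack}, the ratio of $E_t(c_k(t) + i \ell_k)$ and $E_t(i)$ lies between $\exp(\pm O(2^k))$. Also $\ell_k \abs{\Im w_k} \geq \exp(- O(2^k))$. So Proposition~\ref{Prop:Amplifier} gives
\[
e_{k-1} \geq \exp(- B 2^k) \min(2^{n_k} e_k, 1),
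\]
where $B$ does not depend on $L$. Choose $L$ with $2^L \geq e^{2B}$. Then $e_k \geq \exp(- B 2^{k+1})$ implies $e_{k-1} \geq \exp(- B 2^k)$. If $X_0 \neq Y_0$, then $e_k \rightarrow E_0(i) > 0$, so the first of these inequalities holds for large $k$. By downward induction,
\begin{equation}
\label{Eq:Separation}
E_{t_{k_0}}(i) \geq \exp(- B 2^{k_0 + 1})
\end{equation}
for every symmetric pair with $X_0 \neq Y_0$.

Suppose that $X$ is a strong solution. In the factor $\mc{N}_0 \ast L(\mf{F}_2)$, there are projections $q$ of arbitrarily small trace which do not commute with $X_0$, and which lie under its spectral projection for a bounded interval. Lemma~\ref{Lemma:Perturb}(a) with $v = 1 - 2 q$ contradicts \eqref{Eq:Separation}.
\end{proof}

\begin{Thm}
\label{Thm:Negative}
Under condition \textup{(N)}, there are an initial distribution and an $\alpha$-H{\"o}lder drift for which \eqref{Eq:SDE} has no strong solution, and pathwise uniqueness fails.
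\end{Thm}

\begin{proof}
Define $\eps_k$ by $\eps_k^{-\theta} = 2^k$. For large $k$, the convex set
\[
\set{u : \Im u \geq \eps_k^{1 - \theta}, \ \abs{u} \leq \exp(2^k)}
\]
contains a point where $a \leq \eps_k^\gamma$, and the point $i$, where $a > \eps_k^\gamma$. So it contains a point $u_k$ with $a_k = \eps_k^\gamma$. Put $\ell_k = a_k^{1/\alpha}$. Then $2^k \ell_k / a_k = \eps_k^{\gamma/\alpha - \gamma - \theta}$. The exponent is positive, so $s_k$ is a constant multiple of this number. Hence $s_k a_k / \Im u_k \leq C \eps_k^{\gamma/\alpha - 1}$, which is summable. Proposition~\ref{Prop:Cascade} applies, and $a_k \min(1, \abs{x - y}/\ell_k) \leq \abs{x - y}^\alpha$. The last statement follows from Proposition~\ref{Prop:Existence} and Lemma~\ref{Lemma:Double}.
\end{proof}

\section{Free stable processes and further examples}
\label{Section:Examples}

The symmetric free stable process of index $p \in (0,2]$ has $R(w) = - i (i w)^{p-1}$ on $\mf{C}^-$. It is the free Cauchy process for $p = 1$, and the free Brownian motion for $p = 2$.

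\begin{Thm}
\label{Thm:Stable}
The symmetric free stable process of index $p$ regularizes $C^\alpha$ if and only if $p \leq 1$ and $\alpha > 1 - p$. In all other cases, there are an initial distribution and an $\alpha$-H{\"o}lder drift with no strong solution.
\end{Thm}

\begin{proof}
We have $a(u) \geq \sin(p \pi/2) \abs{u}^{1-p}$ and $a(i y) = y^{1-p}$. If $p \leq 1$ and $\alpha > 1 - p$, then (R) holds for any $\gamma \in (1 - p, \alpha)$. If $p > 1$, then (N) holds with $u = i \exp(\eps^{-\theta})$. It remains to treat $p < 1$ and $\alpha = 1 - p$, which also covers all smaller $\alpha$. We take $X_0 = 0$.

Fix a small $\eps$, and put
\[
t_k = \eps^k, \qquad u_k = i t_k^{1/p}, \qquad \ell_k = \eps t_k^{1/p}, \qquad n = \lfloor \eps^{-1/2} \rfloor.
\]
Then $R(1/u_k) = - i a_k$, where $a_k = t_k^{1/p - 1} = \eps^{-\alpha} \ell_k^\alpha$. On $[t_k, t_k']$, where $t_k' = (1 + n T_0 \eps) t_k$, let $b$ be the drift \eqref{Eq:Rescaled} with these parameters and $c = 0$. At all other times let $b = 0$. This drift is $\alpha$-H{\"o}lder.

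The function $1/w + R(w)$ has a simple zero at $-i$. So $G_{Z_1}(z) \rightarrow -i$ as $z \rightarrow 0$ in $\mf{C}^+$. By scaling, $u_k G_{Z_{t_k}}(z) = 1 + o(1)$ for $\abs{z} \leq (3 + 4n) \ell_k$, as $\eps \rightarrow 0$ and uniformly in $k$. For any solution,
\[
\norm{X_{t_k} - Z_{t_k}} \leq \sum_{j > k} n \ell_j \leq 2 \eps^{1/2} \ell_k.
\]
By the resolvent identity and the Cauchy--Schwarz inequality, for $\Im z \geq \ell_k/2$ we get $|G_{t_k} - G_{Z_{t_k}}| \leq 4 \eps^{1/2} |G_{t_k} G_{Z_{t_k}}|^{1/2}$. So Proposition~\ref{Prop:Amplifier} applies, with $m = \eps$. For a symmetric pair, put $e_k = E_{t_k}(i \ell_k)$. Then
\[
E_{t_k'}(i \ell_k) \geq \min(2^n e_k, c_0 \eps).
\]

On $[t_k', t_{k-1}]$ there is no drift. Follow the characteristic which ends at $i \ell_{k-1}$. It is a segment, on which $G_t$ is constant and close to $1/u_{k-1}$. So it starts at a point $z'$ with $\Im z' \geq \ell_{k-1}$ and $\abs{z'} \leq 3 \abs{u_{k-1}}$. By \eqref{Eq:E}, the quantity $1/E - 1/(2 g \eta)$ is constant along it. Since $g \ell_{k-1} \geq \eps/2$, we get $e_{k-1} \geq \frac{1}{2} \min(E_{t_k'}(z'), \eps)$. By \eqref{Eq:Harnack} and scaling, $P_{z'} / P_{i \ell_k}$ is bounded below by a fixed power of $\eps$. Thus for a constant $B$ depending only on $p$, and for small $\eps$,
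\begin{equation}
\label{Eq:Critical}
e_{k-1} \geq \eps^B \min(2^n e_k, 1) \geq \min(e_k, \eps^B).
\end{equation}

Suppose that $X$ is strong. The variable $X_{t_j} / t_j^{1/p}$ is within $2 \eps^{3/2}$ in norm of a variable distributed as $Z_1$. So there is a compact interval $J \subset (0, \infty)$ such that its spectral projections for $J$ and $-J$ have traces at least $c > 0$, for all $j$. Choose subprojections $q_1, q_2$ of trace $c$. Let $v$ be a self-adjoint unitary which exchanges them, and is the identity on $1 - q_1 - q_2$. Apply Lemma~\ref{Lemma:Perturb} with $s = t_j$. The function $\Re r_{i \eps}$ has opposite signs on $J$ and $-J$. Pairing the difference of the resolvents with $q_1$, we get $e_j \geq c' > 0$, independently of $j$. By \eqref{Eq:Critical}, $e_1 \geq \min(c', \eps^B)$. As $j \rightarrow \infty$, this contradicts Lemma~\ref{Lemma:Perturb}(b).
\end{proof}

For the remaining examples, let $\alpha_c$ be the infimum of those $\alpha$ for which $Z$ regularizes $C^\alpha$, with $\alpha_c = 1$ if there are none.

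\begin{Example}[Missing jumps]
Suppose that $\rho$ vanishes near a point $s_0$. Then $a(s_0 + i y) = O(y)$, so (N) holds for every $\gamma$, with $\theta < 1 - \gamma$. Thus $\alpha_c = 1$. This covers the free Poisson process, all processes with bounded jumps, and the one-sided stable processes of every index.
\end{Example}

\begin{Example}[Finite moments]
Suppose that $\int_{\abs{s} > 1} \abs{s}^{q-2} \,d\rho(s) < \infty$ for some $q \in (1,2]$. This includes all the finite variance processes considered in \cite{Ans}. Then $a(i y) = O(y^{1-q})$ as $y \rightarrow \infty$, so again $\alpha_c = 1$.

In this case, strong solutions can fail to exist for every concave modulus of continuity $\omega$ with $\int_0^1 dr / \omega(r) < \infty$. In other words, the noise gives no improvement on Osgood's condition. Indeed, we may replace $\omega$ with $\min(\omega, \sqrt{r})$. Take $\ell_k = \exp(-2^k)$, and for large $k$ choose $u_k = i y_k$ with $y_k \geq 1$ and $a_k = \omega(\ell_k)$. Then $y_k \leq \exp(C 2^k)$ and $\sum a_k < \infty$. Since $\omega(r)/r$ is decreasing, $2^{k-1} \ell_k / a_k \leq \int_{\ell_k}^{\ell_{k-1}} dr / \omega(r)$, so the $s_k$ are bounded. Proposition~\ref{Prop:Cascade} now gives a drift with modulus $O(\omega)$.
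\end{Example}

\begin{Example}[Logarithmic tails]
Let $d\rho(s) = (\log(e + \abs{s}))^{-q} \,ds$, with $q > 0$. Then $a(u) \geq c (\log(e + \abs{u}))^{-q}$, and the reverse inequality holds on the imaginary axis, with a different constant. So (R) holds if $\gamma > q (1 - \gamma)$, and (N) holds with $\theta = 1 - \gamma$ if $\gamma < q (1 - \gamma)$. Therefore
\[
\alpha_c = \frac{q}{1 + q}.
\]
Thus every critical exponent in $(0,1)$ occurs for a process whose small jumps are comparable to those of the Cauchy process.
\end{Example}

\begin{Example}[Sums]
Add a free Brownian motion to a symmetric free stable process of index $p < 1$. Then $a(u)$ is comparable to $\Im u / \abs{u}^2 + \abs{u}^{1-p}$. For small $y$, the minimum of this expression on the line $\Im u = y$ is comparable to $y^{(1-p)/(3-p)}$. Conditions (R) and (N), the latter with small $\theta$, give
\[
\alpha_c = \frac{1-p}{3-p}.
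\]
So the free Brownian motion, which regularizes no H{\"o}lder class by itself, lowers the critical exponent $1 - p$ of the stable process.
\end{Example}

\end{document}
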